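\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Insert}{\textbf{Insert}}
\newcommand{\Delete}{\textbf{Delete}}
\newcommand{\LS}{\textbf{ListStragglers}}
\newcommand{\Split}{\textbf{Split}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}
\title{Straggler Identification via Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{straggler identification} problem, a subset of $n$ identifiers
changes by insertions and deletions, and we must be able to list it whenever it
has at most $d$ members. Eppstein and Goodrich gave a deterministic solution with
$(1+o(1))(d+1)\log n$ bits of storage, using Newton's identities and two
algorithms of Shoup, one to construct a finite field and one to find roots in it.
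We give a short proof of their theorem that needs none of these three tools. We
compute modulo $\theta^p-\theta-1$, where the map $y\mapsto y^p-y$ is the ordinary
finite difference $y(\theta+1)-y(\theta)$. This one identity shows both that we
are working in a field and that the digits of the stragglers can be read off one
position at a time. Updates take $\tilde O(d\log n)$ bit operations, and queries
take $\tilde O(d\log^3 n)$.
\end{abstract}

\section{Introduction}

Picture a park ranger, Carol, posted at the only entrance to a canyon. Each of $n$
hikers holds a numbered permit, and shows it to her on the way in and on the way
out. At noon the canyon may hold nearly all of them. By dusk at most $d$ should be
left, and Carol must radio their numbers to a search party. Her notebook has room
for only about $d+1$ numbers. What should she write in it during the day, and how
should she work out the answer at dusk?

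Formally, let $U=\{1,\ldots,n\}$ and $1\le d\le n$. The \emph{straggler
identification problem}~\cite{EG} asks for a small data structure that represents
a set $S\subseteq U$, empty at the start, under three operations:
\begin{itemize}
\item {\Insert} $x$: given $x\notin S$, replace $S$ by $S\cup\{x\}$.
\item {\Delete} $x$: given $x\in S$, replace $S$ by $S\setminus\{x\}$.
\item {\LS}: output $S$ if $|S|\le d$, and otherwise report that $|S|>d$.
\end{itemize}
A server faces the same problem when it tracks which of its packets have not yet
been acknowledged.

Logarithms are binary, and $\tilde O(x)$ means $O(x\log^{O(1)}x)$. Storage means
the number of bits kept between operations. The main theorem of Eppstein and
Goodrich~\cite[Theorem~1]{EG} states that the problem has a deterministic solution
with $(1+o(1))(d+1)\log n$ bits of storage, in which an update takes
$\tilde O(d\log n)$ bit operations and a query takes
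\begin{equation}\label{eq:old}
\tilde O\bigl(d\log^3 n+d^2\log n+d^{3/2}\log^2 n\,\min(d,\log n)\bigr).
\end{equation}

\subsection{New Results}

We give a new proof of this theorem in Section~\ref{sec:main}. The idea is to
choose the field so that finding roots in it is easy. This has three consequences:
\begin{itemize}
\item The proof has a single lemma, which comes down to the fact that the $j$th
difference of $\theta^j$ is $j!$. From outside we use only fast polynomial
arithmetic and, for the leading constant in the storage bound, the prime number
theorem.
\item The field is explicit. It is specified by one prime of size $O(\log n)$,
independent of $d$, and there is no irreducible polynomial to search for or store.
\item The query bound is just the first term of~(\ref{eq:old}).
\end{itemize}

\subsection{Related Work}

Eppstein and Goodrich store power sums, and convert them to elementary symmetric
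polynomials by Newton's identities. The conversion divides by $1,\ldots,d$, so
their field must have characteristic larger than $d$. They construct it with one
algorithm of Shoup~\cite{Sho90}, and recover the stragglers with
another~\cite{Sho91}. Ganguly and Majumder~\cite{GM} had earlier given an
algebraic solution using more space. The lower bounds for false deletions and the
invertible Bloom filter of~\cite{EG} are separate results, which we do not
revisit.

It is known that the conversion can be skipped, and the record that we keep is not
new. Representing a set by its characteristic polynomial goes back to Minsky,
Trachtenberg, and Zippel~\cite{MTZ}. Muthukrishnan~\cite{Mut}, crediting them,
describes maintaining the elementary symmetric polynomials of a stream directly.
Xu et al.~\cite{XYZ} likewise keep a truncated characteristic polynomial and a
counter. The last two accounts leave the decoding to a randomized root finder.
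Another option is the PinSketch of Dodis et al.~\cite{DORS}, which stores a BCH
syndrome and must solve for a locator polynomial before finding its roots. Its
decoder can be made deterministic by Berlekamp's trace algorithm~\cite{Ber}; see
\cite[Remark~2.2]{LXYZ}.

The shortest proof that we know how to assemble from this literature keeps the
symmetric polynomials over a binary field and runs the trace algorithm. It too
would achieve our query bound. However, it has to construct an irreducible
polynomial of a prescribed degree. It must then show that the trace is additive,
takes values in the prime field, and separates any two elements after
multiplication by some basis vector. Lemma~\ref{lem:diff} replaces both the field
construction and the trace argument.

Our decoder also has clear antecedents. Splitting the roots among smaller and
smaller affine subspaces by gcd computations is the affine refinement method of
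Menezes, van Oorschot, and Vanstone~\cite{MOV}; see~\cite{DPQ} for a comparison
with other root finders. Ours is a special case in which no subspace polynomials
need to be precomputed. The modulus $\theta^p-\theta-1$ is the classical
Artin--Schreier polynomial, and Cantor~\cite{Can} used the iterates of $y^p-y$ for
fast polynomial evaluation. Guruswami and Rudra~\cite{GR} decode folded
Reed--Solomon codes with a similar device, a modulus under which powering becomes
a substitution. Our contribution is the observation that straggler identification
leaves us free to work in this field, and the short proof that results.

\section{Straggler Detection via Finite Differences}
\label{sec:main}

We first recall how to maintain a polynomial whose roots are the stragglers. We
then choose the field, and finally show how to list the roots.

\subsection{Symmetric Polynomials}
\label{sec:sym}

Suppose that the identifiers are distinct elements of a field $F$. We store the
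integer $s=|S|$ and the coefficients $\sigma_1,\ldots,\sigma_d$ of
\[
\prod_{x\in S}(1+xz)=\sigma_0+\sigma_1z+\sigma_2z^2+\cdots,
\qquad\text{where }\sigma_0=1.
\]
The stored values all start at zero, and are updated as follows.
\begin{itemize}
\item[] {\Insert} $x$: increment $s$, and for $k=d,\ldots,1$ set
$\sigma_k\leftarrow\sigma_k+x\sigma_{k-1}$.
\item[] {\Delete} $x$: decrement $s$, and for $k=1,\ldots,d$ set
$\sigma_k\leftarrow\sigma_k-x\sigma_{k-1}$.
\end{itemize}
The first loop multiplies the product by $1+xz$. The second undoes the assignments
of the first in reverse order. So the stored values are correct however large $S$
becomes.

For $T\subseteq F$, write $P_T(X)=\prod_{x\in T}(X-x)$. Whenever $s\le d$, the
stored values give us all of
\begin{equation}\label{eq:poly}
P_S(X)=\sum_{k=0}^{s}(-1)^k\sigma_kX^{s-k}.
\end{equation}

\subsection{Arithmetic Modulo $\theta^p-\theta-1$}

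Let $p$ be a prime, let $\Fp$ be the integers modulo $p$, and define
\[
F=\Fp[\theta]/(\theta^p-\theta-1),\qquad \Delta(y)=y^p-y\quad(y\in F).
\]
We write each element of $F$ as a polynomial in $\theta$ of degree less than $p$,
and $\Delta^j$ for the $j$-fold iterate of $\Delta$.

\begin{lemma}\label{lem:diff}
If $y=c\,\theta^j+(\text{terms of lower degree})$, with $c\in\Fp$ and $0\le j<p$,
then $\Delta^j(y)=j!\,c$. Moreover, $F$ is a field.
\end{lemma}

\begin{proof}
Taking $p$th powers preserves sums and products and fixes $\Fp$, so
$y(\theta)^p=y(\theta^p)=y(\theta+1)$. Thus
\[
\Delta(y)=y(\theta+1)-y(\theta).
\]
For $j\ge1$ this equals $jc\,\theta^{j-1}+(\text{terms of lower degree})$, and the
first claim follows by induction.

Now let $y\ne0$ have degree $j$ and leading coefficient $c$. Every $w\in F$
divides $\Delta(w)=w(w^{p-1}-1)$. Hence $y$ divides $\Delta^j(y)=j!\,c$, which is
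a nonzero element of $\Fp$. So $y$ is invertible.
\end{proof}

For running times we use the textbook bounds for polynomial
arithmetic~\cite[Chapters 8, 9, and~11]{vzGG}: over any field, multiplication,
division with remainder, and the extended gcd of polynomials of degree at most $k$
can be performed deterministically in $\tilde O(k)$ field operations. We take gcds
to be monic. Applied over $\Fp$, these bounds show that each operation in $F$,
including inversion, takes $\tilde O(p)$ bit operations.

\subsection{The Algorithm}

\begin{theorem}\label{thm:main}
The straggler identification problem has a deterministic solution that stores at
most $(1+o(1))(d+1)\log n$ bits, performs {\Insert} and {\Delete} in
$\tilde O(d\log n)$ bit operations, and performs {\LS} in $\tilde O(d\log^3 n)$
bit operations. The $o(1)$ term tends to zero as $n\to\infty$, uniformly in $d$.
\end{theorem}

\begin{proof}
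Let $\ell=\lceil\log(n+1)\rceil$ be the length of an identifier, and let $p$ be
the least prime with $p\lfloor\log p\rfloor\ge\ell$. We pad each identifier with
zeros, cut it into $p$ blocks of $\lfloor\log p\rfloor$ bits, and use the blocks
as the coefficients of an element of $F$. Each block is less than $p$, so the
identifier can be read back from this element. We keep the record of
Section~\ref{sec:sym} over $F$.

An element of $F$ occupies $p\lceil\log p\rceil$ bits. For large $n$, the prime
$p'$ preceding $p$ satisfies $p'\lfloor\log p'\rfloor<\ell$, and $p/p'\to1$ by the
prime number theorem. Hence $p\lceil\log p\rceil=(1+o(1))\log n$, and in
particular $p=O(\log n)$. We store $d$ field elements, an $\ell$-bit counter, and
$p$, which gives the storage bound. An update changes the counter and performs
$2d$ operations in $F$, which gives the update bound.

To answer a query we first examine $s$, which settles the cases $s=0$ and $s>d$.
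Otherwise we form $P_S$ by~(\ref{eq:poly}) and call $\Split(P_S,0,p-1)$. This
procedure is a radix sort of the unknown roots: $a$ holds the coefficients found
so far, and $j$ is the next position to examine.

\begin{itemize}
\item[] $\Split(Q,a,j)$:
\begin{algorithmic}
\IF{$j=-1$}
  \STATE output $a$ and return
\ENDIF
\STATE $Y\leftarrow (X-a)\bmod Q$
\STATE repeat $j$ times: $Y\leftarrow (Y^p-Y)\bmod Q$
\FOR{each $c\in\Fp$}
  \STATE $G\leftarrow\gcd(Q,\;Y-j!\,c)$
  \IF{$G\ne1$}
    \STATE $\Split(G,\;a+c\,\theta^j,\;j-1)$
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{itemize}

We claim that if $Q=P_T$ for a nonempty set $T$, and $x-a$ has no term of degree
above $j$ for any $x\in T$, then this call outputs $T$. The first call satisfies
these conditions with $T=S$. If $j=-1$, they say that $T=\{a\}$. If $j\ge0$,
partition $T$ into the sets
\[
T_c=\{x\in T:\text{the coefficient of $\theta^j$ in $x-a$ is $c$}\},
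\qquad c\in\Fp .
\]
Reducing a polynomial modulo $Q$ does not change its values on $T$. So, by
Lemma~\ref{lem:diff},
\[
Y(x)=\Delta^j(x-a)=j!\,c\qquad\text{for all }x\in T_c .
\]
Since $j!\ne0$ in $\Fp$, the roots of $Q$ at which $Y-j!\,c$ vanishes are exactly
the members of $T_c$. Thus $G=P_{T_c}$. Each nonempty $T_c$ therefore gets one
recursive call, which satisfies the conditions with $j-1$ in place of $j$. The
claim follows by induction.

Apart from its recursive calls, a call with $\deg Q=k$ performs $O(p\log p)$
multiplications modulo $Q$, using repeated squaring, and at most $p$ gcd
computations. This takes $\tilde O(kp)$ operations in $F$. The calls with a given
$j$ have disjoint sets $T$, so their degrees sum to at most $d$. There are $p+1$
values of $j$, so the query takes $\tilde O(dp^2)$ operations in $F$. That is
$\tilde O(dp^3)$ bit operations, and $p=O(\log n)$.
\end{proof}

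The prime number theorem affects only the leading constant in the storage bound;
Bertrand's postulate would give $2+o(1)$ in place of $1+o(1)$. That constant
refers, as in the proof in~\cite{EG}, to identifiers numbered from $1$ to $n$. For
arbitrary identifiers of $\ell=O(\log n)$ bits, the same proof gives
$(1+o(1))(d+1)\ell$ bits of storage and the same running times.

\section{Conclusion and Future Directions}

Once the symmetric polynomials are stored directly, nothing ties the
characteristic of the field to the number of stragglers. We have used this freedom
to pick a field in which a polynomial map computes finite differences, so that the
stragglers can be sorted by their digits before any of them is known.

Our decoder begins its differences afresh at each of its $p$ levels. It would be
interesting to know whether this work can be shared among the levels, to obtain
queries in $\tilde O(d\log^2 n)$ bit operations with an equally short proof.

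\end{document}
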